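# Single-message shuffle-private uniformity testing from two moment computations

Claude

*Autonomous unpublished manuscript*

## Abstract

Canonne and Lyu showed that uniformity over $k$ elements can be tested under robust shuffle privacy, using private coins and one short message per user, with
$$O\!\left(\frac{k^{3/4}}{\alpha\varepsilon}\sqrt{\log\frac1\delta}+\frac{\sqrt k}{\alpha^2}\right)$$
users. We give a short, self-contained proof. Each user sends a signed basis vector, and the analyser checks whether the sum of these vectors is long. Privacy follows from one exponential moment and accuracy from one variance. We use no privacy amplification theorem, noise mechanism, composition theorem, Poissonisation or existing tester.

## 1. The result

Each of $n$ users holds an independent sample from an unknown distribution $p$ on $[k]$. Let $u$ be the uniform distribution on $[k]$. In a *private-coin shuffle protocol*, every user applies the same randomiser to their sample, with independent coins, and an analyser receives the resulting messages in uniformly random order.

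The protocol is an *$\alpha$-uniformity tester* if it accepts with probability at least $2/3$ when $p=u$, and rejects with probability at least $2/3$ when $\frac12\|p-u\|_1>\alpha$.

A random output $V$ is *$(\varepsilon,\delta)$-private* if, for every event $A$ and all input lists $\vec x,\vec x'$ that differ in one entry,
$$\Pr_{\vec x}[V\in A]\le e^\varepsilon\Pr_{\vec x'}[V\in A]+\delta .$$
*Robust* shuffle privacy [4] asks for such a guarantee for the shuffled messages of any $\gamma n$ honest users. Adding the other users' messages is then post-processing.

**Theorem.** *Let $k,n\ge2$, $\alpha,\varepsilon\in(0,1]$ and $\delta\in(0,1)$. There is a private-coin shuffle protocol for $n$ users, each sending one message of $\lceil\log_2k\rceil+1$ bits, with the following properties.*

1. *The shuffled messages of any $\gamma n$ honest users, $0<\gamma\le1$, are $(\varepsilon,2\delta^{\gamma})$-private.*
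2. *The protocol is an $\alpha$-uniformity tester whenever*
$$n\ \ge\ \max\left\{256\,\frac{k^{3/4}}{\alpha\varepsilon}\sqrt{\ln\frac1\delta},\ \ 1024\,\frac{\sqrt k}{\alpha^2}\right\}.\tag{1}$$

Canonne and Lyu [6] prove their main result twice, for two different protocols (their Theorems 3.2 and 4.2). We use a third protocol, and it has all the guarantees of both:

- It has the same sample complexity, with explicit constants and a fixed number of users.
- It is robustly private, with $2\delta^\gamma$ in place of their $4\delta^\gamma$.
- It sends a single message of $\log_2k+O(1)$ bits, as in their Theorem 4.2.

Their Theorem 3.2 also allows $\varepsilon>1$, with the sample bound claimed for $\varepsilon=O(1)$. Running our protocol with $\varepsilon=1$ covers that case.

### Previous proofs

Balcer, Cheu, Joseph and Mao [4] first obtained the bound, with $\log(k/\delta)$ in place of $\log(1/\delta)$ and many messages per user. I know of three simpler routes since.

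| Proof | One message? | Imported results | Remaining work |
|---|---|---|---|
| [6, Theorem 3.2] | No | Poisson mechanism [12], composition | Poissonisation, thinning, variance of a $\chi^2$-type statistic |
| [6, Theorem 4.2] | Yes | Amplification by shuffling [11], an $\ell_2$ tester [8] | Two lemmas on intersections of Hadamard rows, an implicit equation for the local privacy level |
| Canonne and Sun [7, §1.2] | No | Poisson mechanism [12], an optimal non-private tester | Poissonisation, viewing the messages as samples from a mixture of $p$ and $u$ |

The third route is developed in [7] for closeness testing, where it is described as implicit in [6]. It is very short once its two imported theorems are granted. Those theorems contain the privacy and accuracy analyses, however, and the route does not give a single message.

Cheu and Yan [10] obtain pure privacy through a more involved many-message construction. That is a different result, which we do not reprove.

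### What is new

The contribution is the proof, which establishes the single-message statement from first principles. Two choices make it short.

First, users sometimes send the *negative* of the encoding of a fresh uniform sample. The mean message is then a scaled orthogonal image of $p-u$. There is no reference distribution on messages to compute, and there are no intersections to count.

Second, at least half the messages are pure noise on average. This gives a deterministic lower bound on the denominator of the likelihood ratio, so privacy reduces to one tail bound for a sum of independent variables. Each honest user contributes one factor to that bound, which gives robustness at no extra cost. Unlike the amplification theorem used in [6], the argument does not require $n\gtrsim\log(1/\delta)$.

The other ideas have earlier sources. Hadamard encodings were used for private testing in [1, 2]. The block structure is due to Acharya, Sun and Zhang [3], and its sign-and-location form is essentially that of Chen, Kairouz and Özgür [9]. Revealing who sent noise, and writing the likelihood as an average, is the *privacy blanket* idea of Balle, Bell, Gascón and Nissim [5]. Our statistic is a signed version of the collision count [13]. Its variance is computed in the classical way [14], and related statistics appear in locally private testing [15]. No theorem from these papers is assumed below.

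## 2. The protocol

Let $K$ be the least power of two with $K\ge k$, so $K<2k$. We regard $p$ and $u$ as vectors in $\mathbb R^K$, padded with zeros, and write $\|\cdot\|$ for the Euclidean norm. The possible messages are the $2K$ vectors $\pm e_1,\dots,\pm e_K$, so a message takes $\lceil\log_2k\rceil+1$ bits.

There are two parameters: a rate $r\in(0,1]$ and a power of two $a\le K$. We always choose them so that
$$r=1\quad\text{or}\quad a=1.\tag{2}$$

Put $b=K/a$. Let $H$ be the $K\times K$ block-diagonal matrix made of $a$ copies of the Hadamard matrix $H_b$, where
$$H_1=(1),\qquad H_{2s}=\begin{pmatrix}H_s&H_s\\H_s&-H_s\end{pmatrix}.$$
Then $H^{\mathsf T}H=bI$. Column $x$ of $H$ is the sum of the $b$ messages in the set
$$C_x=\{H_{jx}\,e_j : H_{jx}\ne0\}.$$

**Randomiser.** A user holding $x\in[k]$ does one of three things.

- With probability $r/4$, send a uniform element of $C_x$.
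- With probability $r/4$, draw $z\sim u$ and send the negative of a uniform element of $C_z$.
- With the remaining probability, which is at least $1/2$, send *noise*: a uniform choice among all $2K$ messages.

**Analyser.** Put $\sigma=r^2a/(16K)$. Given the messages $Y_1,\dots,Y_n$, compute
$$T=\frac{\|Y_1+\dots+Y_n\|^2-n}{n(n-1)}=\binom n2^{-1}\sum_{i<j}\langle Y_i,Y_j\rangle ,$$
and reject if and only if $T>2\sigma\alpha^2/k$. The order of the messages does not affect $T$.

Privacy will require $r^2a$ to be small, and accuracy will require it to be large. Condition (1) leaves room for both.

## 3. Privacy

**Lemma 1.** *For every $\varepsilon\in(0,1]$ and $m\ge1$, the shuffled messages of $m$ users are $(\varepsilon,2e^{-cm})$-private, where $c=\varepsilon^2/(16r^2a)$.*

*Proof.* By symmetry, suppose that user 1 holds $x$ or $x'$ and that all other inputs are fixed. Let $Y_i$ be the message of user $i$. Let $f_x(y)$ be $2K$ times the probability of sending $y$ on input $x$. Only the first branch of the randomiser depends on the input, and noise has probability at least $1/2$. Hence
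$$f_{x'}\ge\frac12,\qquad f_x-f_{x'}=\frac{ra}2\,\xi,\qquad\text{where }\xi=\mathbf 1_{C_x}-\mathbf 1_{C_{x'}}.\tag{3}$$

*The likelihood ratio.* Let $S$ consist of user 1 and all other users who take the noise branch. Let the view $V$ consist of

- the set $S$,
- the messages $(Y_i)_{i\notin S}$, and
- the messages of the users in $S$, in uniformly random order.

The shuffler's output can be generated from $V$, so it suffices to show that $V$ is private.

The law of the first two parts does not depend on user 1's input. Given them, the third part has user 1's message in a uniformly random position and independent uniform messages elsewhere. On input $x$, it therefore equals $(y_1,\dots,y_s)$, where $s=|S|$, with probability $(2K)^{-s}\cdot\frac1s\sum_i f_x(y_i)$. So the likelihood ratio of $V$ under $x$ and $x'$ is
$$\Lambda=\frac{\sum_{i\in S}f_x(Y_i)}{\sum_{i\in S}f_{x'}(Y_i)} .$$
For every event $A$,
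$$\Pr_x[V\in A]\le e^\varepsilon\Pr_{x'}[V\in A]+\Pr_x[\Lambda>1+\varepsilon].$$
By (3), the event $\Lambda>1+\varepsilon$ implies $\frac{ra}2\sum_{i\in S}\xi(Y_i)>\frac\varepsilon2|S|$, that is,
$$Z:=\sum_{i\in S}\bigl(\xi(Y_i)-\theta\bigr)>0,\qquad\text{where }\theta=\frac{\varepsilon}{ra}.$$
It remains to show that $\Pr_x[Z>0]\le2e^{-cm}$.

*The tail bound.* If $r<\varepsilon$, then $a=1$ by (2). In that case $\theta>1\ge\xi$, and $Z>0$ is impossible.

So assume $r\ge\varepsilon$, which means $\theta\le1/a$, and set $\lambda=\theta a/4\le1/4$. Each of $C_x$ and $C_{x'}$ contains a fraction $1/(2a)$ of all messages. For a uniform message $Y$, the variable $D=\xi(Y)-\theta$ thus satisfies
$$|D|\le2,\qquad \mathbb E D=-\theta,\qquad \mathbb E D^2\le\frac1a+\theta^2\le\frac2a .$$
Since $e^v\le1+v+v^2$ for $|v|\le1$,
$$\mathbb E e^{\lambda D}\le1-\lambda\theta+\frac{2\lambda^2}a=1-\frac{\theta^2a}8=1-2c .$$

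The users contribute independently to $Z$. Each user $i\ge2$ contributes a copy of $D$ with probability at least $1/2$, and zero otherwise. That user's factor in $\mathbb E e^{\lambda Z}$ is therefore at most $1-c$. User 1's factor is at most $e^{1/4}\le2(1-c)$, because $c=\theta^2a/16\le1/16$. By Markov's inequality,
$$\Pr_x[Z>0]\le\mathbb E e^{\lambda Z}\le2(1-c)^m\le2e^{-cm}.\qquad\blacksquare$$

## 4. Accuracy

**Lemma 2.** *If $n\sigma\ge64\sqrt k/\alpha^2$, the protocol is an $\alpha$-uniformity tester.*

*Proof.* The messages are now independent and identically distributed. A uniform element of $C_x$ has mean $He_x/b$, and noise has mean zero. The mean message is therefore $\mu=\frac r{4b}H(p-u)$. Since $H^{\mathsf T}H=bI$,
$$\mathbb E T=\|\mu\|^2=\sigma\|p-u\|^2 .\tag{4}$$

Let $w_j=\Pr[Y_1=\pm e_j]$. The vector $w$ is a convex combination of three distributions: $p$ averaged within blocks, $u$ averaged within blocks, and the uniform distribution on $[K]$. Averaging does not increase the norm, and $K^{-1/2}\le\|u\|\le\|p\|$. Hence $\|w\|\le\|p\|$, and
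$$\mathbb E\langle Y_1,Y_2\rangle^2=\|w\|^2\le\|p\|^2,$$
$$\mathbb E\bigl[\langle Y_1,Y_2\rangle\langle Y_1,Y_3\rangle\bigr]=\mathbb E\langle Y_1,\mu\rangle^2=\sum_jw_j\mu_j^2\le\|p\|\,\|\mu\|^2 .$$
These also bound the corresponding covariances, which are smaller by $\|\mu\|^4$. Each pair of users shares exactly one user with $2(n-2)$ other pairs, and disjoint pairs are independent. So
$$\operatorname{Var}T\le\frac{\|p\|^2+2(n-2)\|p\|\|\mu\|^2}{\binom n2}\le\frac{4\|p\|^2}{n^2}+\frac{4\|p\|\|\mu\|^2}{n}.\tag{5}$$

Let $d=\max\{\|p-u\|,\,2\alpha/\sqrt k\}$, and consider the two cases.

- If $p=u$, then $\mathbb ET=0$ and the threshold equals $\sigma d^2/2$.
- If $\|p-u\|_1>2\alpha$, then $d=\|p-u\|$ by Cauchy–Schwarz. So $\mathbb ET=\sigma d^2$ and the threshold is at most $\sigma d^2/2$.

In both cases an error requires $|T-\mathbb ET|\ge\sigma d^2/2$, and (4) gives $\|\mu\|^2\le\sigma d^2$. By (5) and Chebyshev's inequality, the error probability is at most $16(\eta^2+\eta)$, where
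$$\eta=\frac{\|p\|}{n\sigma d^2}\le\frac{k^{-1/2}+d}{n\sigma d^2}\le\frac1{n\sigma}\left(\frac{\sqrt k}{4\alpha^2}+\frac{\sqrt k}{2\alpha}\right)\le\frac1{64}.$$
The error probability is thus less than $1/3$. $\blacksquare$

## 5. Proof of the theorem

Put
$$t=\frac{n\varepsilon^2}{16\ln(1/\delta)} .$$
If $t<1$, take $a=1$ and $r=\sqrt t$. Otherwise take $r=1$, and let $a$ be the largest power of two not exceeding $\min\{t,K\}$. In both cases (2) holds, and
$$\min\{t/2,\,K\}\le r^2a\le t .$$

The upper bound gives $c\ge\ln(1/\delta)/n$. Lemma 1 with $m=\gamma n$ then yields $(\varepsilon,2\delta^\gamma)$-privacy.

The lower bound, together with $K<2k$ and (1), gives
$$n\sigma\ge\min\left\{\frac{n^2\varepsilon^2}{1024\,k\ln(1/\delta)},\ \frac n{16}\right\}\ge\frac{64\sqrt k}{\alpha^2}.$$
By Lemma 2, the protocol is an $\alpha$-uniformity tester. $\blacksquare$

## 6. A by-product: the locally private tester

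The same protocol gives the upper bound of [6, Theorem 4.3] for local privacy, at every level $\varepsilon_0>0$. By (3), $f_x/f_{x'}\le1+ra$. A single unshuffled message is therefore $(\varepsilon_0,0)$-private whenever $ra\le s:=e^{\varepsilon_0}-1$.

If $s<1$, take $a=1$ and $r=s$. Otherwise take $r=1$, and let $a$ be the largest power of two not exceeding $\min\{s,K\}$. Then $r^2a\ge\min\{s^2,\,e^{\varepsilon_0}/4,\,K\}$. By Lemma 2, the number of users needed is
$$O\!\left(\frac{k^{3/2}}{\alpha^2(e^{\varepsilon_0}-1)^2}+\frac{k^{3/2}}{\alpha^2e^{\varepsilon_0}}+\frac{\sqrt k}{\alpha^2}\right).$$
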